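# Optimal locality in the perturbation theory of KMS states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ejima and Ogata, extending Hastings' quantum belief propagation, showed that a bounded self-adjoint perturbation of a KMS state is implemented by a bounded operator θ. The known bounds on the tails of θ are exponential, in time and in space. We construct an implementer whose tails in time are doubly exponential, and we determine exactly which decay rates can be achieved for all systems. The new implementer is an entire function of the perturbation, and the formula holds without self-adjointness. For finite-range spin systems, in every dimension and at every positive temperature, its tail at distance ℓ is at most exp(−(1−o(1)) ℓ log ℓ). This exponent is optimal among all implementers. We also extend the Ejima–Ogata theorem to semibounded perturbations of finite expectation.

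## 1. Known and new results

### 1.1 Setting

Let $\mathfrak M$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$. Let $\omega=\langle\Omega,\cdot\,\Omega\rangle$, let $\Delta=e^L$ be the modular operator, and let $\sigma$ be the modular group. For $V=V^*\in\mathfrak M$ put
$$\Omega_V=e^{(L+V)/2}\Omega,\qquad \omega_V=\langle\Omega_V,\cdot\,\Omega_V\rangle,\qquad \sigma^V_t=\operatorname{Ad}e^{it(L+V)}.$$
We call $\theta\in\mathfrak M$ an *implementer* of $V$ if $\omega_V(A)=\omega(\theta^*A\theta)$ for all $A\in\mathfrak M$.

For a complex function $g\in L^1(\mathbb R)$, define $\theta_g(V)=\theta_g(V;1)$ by
$$\Phi_g(V;s)=\int_{\mathbb R} g(t)\,\sigma_t^{sV}(V)\,dt,\qquad \partial_s\theta_g(V;s)=\Phi_g(V;s)\,\theta_g(V;s),\qquad \theta_g(V;0)=1. \tag{1}$$
The main theorem of Ejima and Ogata [EO] says that $\theta_f(V)$ is an implementer, where
$$f(t)=\frac1\pi\log\coth\frac{\pi|t|}{2},\qquad \|f\|_1=\frac12 .$$
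(The arXiv text of [EO] prints $2\pi f$. Its Fourier identity requires the normalization used here.) The matrix case is due to Hastings [H]; see also Kim [K].

The formula is useful because $\theta_f(V)$ is both bounded and approximately local. We measure locality in two ways.

*In time.* Let $\mathfrak M_T$ be the von Neumann algebra generated by $\{\sigma_t(V):|t|\le T\}$. Put
$$d_T(\theta)=\operatorname{dist}(\theta,\mathfrak M_T),$$
the distance being taken in operator norm.

*In space.* Let $\mathfrak A$ be the quasi-local algebra of finite-dimensional spins on a connected graph of bounded degree. Let $\tau$ be the dynamics of an interaction $\Psi$ such that
$$\Psi(Z)=0\ \text{ if }\operatorname{diam}Z>1,\qquad J:=\sup_x\sum_{Z\ni x}|Z|\,\|\Psi(Z)\|<\infty .$$
Every bounded finite-range interaction on $\mathbb Z^d$ has this form after adding edges. For $\beta>0$, the modular group of any $(\tau,\beta)$-KMS state is $\sigma_t=\tau_{-\beta t}$. Adding $Q$ to the Hamiltonian corresponds to $V=-\beta Q$. For $V$ supported in a finite set $X$, put
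$$X(\ell)=\{x:\operatorname{dist}(x,X)<\ell\},\qquad \delta_\ell(\theta)=\operatorname{dist}(\theta,\mathfrak A_{X(\ell)}).$$

### 1.2 Previous results

To my knowledge, the best previous results are the following.

* Truncating $f$ gives $d_T(\theta_f(V))=O(e^{-\pi T})$.
* Together with Lieb–Robinson bounds, this gives estimates of the form
$$\delta_\ell(\theta_f(V))\le C|X|\,e^{C\|V\|}\,e^{-c\ell/(1+\beta J)}. \tag{2}$$
See Brandão and Kastoryano [BK] and Capel, Moscolari, Teufel and Wessel [CMTW]. Becker [Be] recently proved the formula directly for $C^*$-dynamical systems and treated infinite fermion systems. That work, like recent applications such as [RS], uses the filter $f$ and bounded self-adjoint perturbations.
* In one dimension, Araki's imaginary-time expansional is an implementer with factorial tails [A69]. The constants in that bound are doubly exponential in $\beta$. In higher dimensions, imaginary-time evolution can diverge (Bouch [Bo]).
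* For unbounded $V$, the functional $\omega_V$ was constructed by Donald [D] and by Dereziński, Jakšić and Pillet [DJP]. I know of no version of the Ejima–Ogata theorem in that setting.

### 1.3 New results

For non-self-adjoint $V$, define $\sigma^V$ and $\Omega_V$ by the series (7) and (8) below, and put $\omega_V(A)=\langle\Omega_{V^*},A\Omega_V\rangle$. If $\omega$ has density matrix $\rho$, this is $\operatorname{Tr}(e^{\log\rho+V}A)$.

**Theorem 1.** Let $\varepsilon>0$, and let $W:[0,\infty)\to[0,\infty)$ be nondecreasing with
$$\int_0^\infty W(T)\,e^{-\pi T}\,dT<\infty. \tag{3}$$
There are a function $g$ and a constant $C$, depending only on $W$ and $\varepsilon$, with
$$|g(t)|\le Cf(t)\,e^{-W(|t|)},\qquad \|g-f\|_1\le\varepsilon, \tag{4}$$
such that the following hold for every $(\mathfrak M,\Omega)$.

**(a)** $\theta_g$ is an entire map from $\mathfrak M$ to its invertible elements, and
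$$\omega_V(A)=\omega\big(\theta_g(V^*)^*A\,\theta_g(V)\big)\qquad\text{for all }A,V\in\mathfrak M. \tag{5}$$
There are kernels $k_n\in L^1(\mathbb R^n)$, depending only on $g$, with $\|k_n\|_1^{1/n}\to0$ and
$$\theta_g(V)=1+\sum_{n\ge1}\int k_n(t_1,\dots,t_n)\,\sigma_{t_1}(V)\cdots\sigma_{t_n}(V)\,d^nt .$$

**(b)** If $V=V^*$, then $\theta=\theta_g(V)$ is an implementer, and
$$\|\theta^{\pm1}\|\le e^{(\frac12+\varepsilon)\|V\|},\qquad d_T(\theta^{\pm1})\le C\|V\|\,e^{(\frac12+\varepsilon)\|V\|}\,e^{-W(T)} .$$

Condition (3) cannot be weakened, even for implementers that are not of the form (1).

**Theorem 2.** There are a pair $(\mathfrak M,\Omega)$ and a projection $V\in\mathfrak M$ such that every implementer $\theta$ of $V$ satisfies
$$\int_0^\infty e^{-\pi T}\log d_T(\theta)\,dT>-\infty .$$

Thus, for nondecreasing $W\ge0$, the rate $d_T=O(e^{-W(T)})$ is achievable in all systems **if and only if** (3) holds. For example, $\exp(-e^{\pi T}/(1+T)^2)$ is achievable and $\exp(-e^{\pi T}/(1+T))$ is not.

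**Theorem 3.** **(a)** Consider a spin system as above. Let $\beta,\varepsilon>0$ and $V=V^*\in\mathfrak A_X$. There is an invertible $\theta\in\mathfrak A$ which implements $V$ for every $(\tau,\beta)$-KMS state, satisfies $\|\theta^{\pm1}\|\le e^{(\frac12+\varepsilon)\|V\|}$, and obeys
$$\delta_\ell(\theta^{\pm1})\le C_\varepsilon|X|\,\|V\|(1+\|V\|)\,e^{(\frac12+\varepsilon)\|V\|}\;\frac{\big(\beta J\log(\ell+2)\big)^\ell}{\ell!}\qquad(\ell=1,2,\dots). \tag{6}$$
The constant $C_\varepsilon$ depends only on $\varepsilon$.

**(b)** For every $d\ge1$ there are a nearest-neighbour interaction on $\mathbb Z^d$ and a one-site projection $Q$ with the following property. For every $\beta>0$ and every $(\tau,\beta)$-KMS state, every implementer $\theta\in\mathfrak A$ of $-\beta Q$ satisfies
$$\limsup_{\ell\to\infty}\big(\ell!\,\delta_\ell(\theta)\big)^{1/\ell}\ge\beta/2 .$$

The right side of (6) is $\exp(-\ell\log\ell+O(\ell\log\log\ell))$. By (b), the leading term is optimal, including its coefficient. I do not determine whether the $\ell\log\log\ell$ term is necessary.

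The dependence on temperature also improves. The last factor of (6) is at most $e^{-\ell}$ once $\ell\ge e^2\beta J\log(\ell+2)$. So accuracy $\eta\in(0,1)$ is reached at radius
$$O\big(1+\beta J\log(2+\beta J)+\|V\|+\log(|X|/\eta)\big).$$
In the radius given by (2), the last two terms are multiplied by $1+\beta J$.

The last theorem keeps the original filter $f$ and removes the boundedness assumption.

**Theorem 4.** Let $V$ be self-adjoint and affiliated with $\mathfrak M$. Suppose that $V\le c$ for some $c\in\mathbb R$ and that $\omega(V)>-\infty$. Put $V_n=\max(V,-n)$. Then $\Omega_{V_n}$ converges in norm to a vector $\Omega_V$, and $\theta_f(V_n)$ converges strongly to an element $\theta\in\mathfrak M$. Moreover,
$$\|\theta\|\le e^{c/2},\qquad \langle\Omega_V,A\Omega_V\rangle=\omega(\theta^*A\theta)\quad(A\in\mathfrak M).$$
If $L+V$ is essentially self-adjoint on $D(L)\cap D(V)$, then $\Omega_V=e^{\overline{L+V}/2}\Omega$.

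Here $\omega(V)$ is defined by the spectral measure. The new assertions are those about $\theta$. An upper bound on $V$ is necessary already for abelian $\mathfrak M$, where $|\theta|^2=e^V$.

**Method.** Hastings' filter is an average of Poisson kernels of the KMS strip. We modify these kernels by an analytic multiplier, which is Carleman's classical device of a quenching function. The generator $\Phi_g$ is then no longer self-adjoint. A similar freedom in the choice of kernel, on a half-plane, was used for a different problem by An, Childs and Lin [ACL].

## 2. Standard facts

We use the following facts from modular theory and Araki's perturbation theory [A73, BR, DJP, OP].

**(F1)** Let $S=\{z:0\le\operatorname{Im}z\le1\}$. Let $\mathcal A(S)$ be the algebra of bounded continuous functions on $S$ that are holomorphic inside. Suppose $\varphi$ is a faithful normal positive functional with modular group $\sigma^\varphi$. Then $t\mapsto\varphi(\sigma_t^\varphi(B)A)$ extends to some $F\in\mathcal A(S)$ with $F(t+i)=\varphi(A\sigma^\varphi_t(B))$.

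**(F2)** For $V=V^*$ one has $\sigma_t^V=\operatorname{Ad}U_t\circ\sigma_t$, where the unitaries $U_t$ solve $\dot U_t=iU_t\sigma_t(V)$, $U_0=1$. Also
$$\sigma_t^V(A)=\sum_{n\ge0}i^n\int_0^tdt_1\cdots\int_0^{t_{n-1}}dt_n\,[\sigma_{t_n}(V),[\dots,[\sigma_{t_1}(V),\sigma_t(A)]\dots]], \tag{7}$$
$$\Omega_V=\sum_{n\ge0}\int_{y_j\ge0,\ \sum y_j\le1/2}\Delta^{y_1}V\cdots\Delta^{y_n}V\Omega\;d^ny . \tag{8}$$
For every $V\in\mathfrak M$, the integrand in (8) is well defined and has norm at most $\|V\|^n$. Hence $V\mapsto\Omega_V$ is entire.

**(F3)** For self-adjoint $V,V'\in\mathfrak M$, the vector $\Omega_V$ is cyclic and separating, and its modular group is $\sigma^V$. The chain rule $(\Omega_V)_{V'}=\Omega_{V+V'}$ holds. These vectors lie in the natural cone of $\Omega$, so
$$\|\Omega_V-\Omega_{V'}\|^2\le\|\omega_V-\omega_{V'}\|.$$

**(F4)** For self-adjoint $V,V'\in\mathfrak M$, put $\mathcal F(V)=\log\omega_V(1)$ and $\bar\omega_V=\omega_V/\omega_V(1)$. Pinsker's inequality and Araki's formula for the relative entropy give
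$$\tfrac12\|\bar\omega_{V'}-\bar\omega_V\|^2\le \operatorname{Ent}(\bar\omega_{V'}\|\bar\omega_V)=\bar\omega_{V'}(V'-V)+\mathcal F(V)-\mathcal F(V').$$

We also use an elementary estimate. Let $\theta,\theta'$ be the ordered exponentials over $[0,1]$, as in (1), of norm-continuous generators $\Phi,\Phi'$ of norm at most $M$. Gronwall's inequality and Duhamel's formula give
$$\|\theta^{\pm1}\|\le e^M,\qquad \|\theta^{\pm1}-\theta'^{\pm1}\|\le e^M\sup_s\|\Phi(s)-\Phi'(s)\|. \tag{9}$$
For $V=V^*$, the generator in (1) is norm-continuous in $s$ by dominated convergence, because
$$\|\sigma_t^{sV}(V)-\sigma_t^{s'V}(V)\|\le2\|V\|\min\big(1,|t|\,|s-s'|\,\|V\|\big).$$

## 3. Proof of Theorem 1

Call $g\in L^1(\mathbb R)$ *admissible* if
$$\int_0^1F(iy)\,dy=\int_{\mathbb R}\overline{g(t)}\,F(t)\,dt+\int_{\mathbb R}g(t)\,F(t+i)\,dt\qquad\text{for all }F\in\mathcal A(S). \tag{10}$$

**Lemma 5.** If $g$ is admissible and $V=V^*\in\mathfrak M$, then
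$$\frac d{ds}\,\omega_{sV}(A)=\omega_{sV}\big(\Phi_g(V;s)^*A+A\,\Phi_g(V;s)\big), \tag{11}$$
and $\theta_g(V;s)$ is an implementer of $sV$.

*Proof.* Let $\Omega_s=\Omega_{sV}$, with modular operator $\Delta_s$. By the chain rule and (8), $\Omega_s$ is norm-differentiable, with
$$\dot\Omega_s=\int_0^{1/2}\Delta_s^yV\Omega_s\,dy .$$
Let $F\in\mathcal A(S)$ extend $t\mapsto\omega_{sV}(\sigma_t^{sV}(V)A)$. Continuing analytically from the two boundary lines gives, for $0\le y\le\frac12$,
$$F(iy)=\langle\Delta_s^yV\Omega_s,A\Omega_s\rangle,\qquad F(i-iy)=\langle\Omega_s,A\Delta_s^yV\Omega_s\rangle .$$
Hence $\frac d{ds}\omega_{sV}(A)=\int_0^1F(iy)\,dy$. Now (10) and (F1) give (11).

Put $K_s=\theta_g(V;s)^{-1}$, so that $\dot K_s=-K_s\Phi_g(V;s)$. By (11), the derivative of $\omega_{sV}(K_s^*AK_s)$ vanishes. So this quantity equals $\omega(A)$ for all $s$ and $A$, which is the second claim. ∎

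The Poisson kernel of $S$ is
$$P_y(t)=\frac{\sin\pi y}{2(\cosh\pi t-\cos\pi y)},\qquad 0<y<1 .$$
Every $F\in\mathcal A(S)$ satisfies
$$F(iy)=\int P_y(t)F(t)\,dt+\int P_{1-y}(t)F(t+i)\,dt. \tag{12}$$
Direct integration gives $\int_0^1P_y(t)\,dy=f(t)$.

**Lemma 6.** Suppose $m\in\mathcal A(S)$ has no zeros and satisfies $m(\bar z+i)=\overline{m(z)}$. Define $g$ by
$$\overline{g(t)}=m(t)\int_0^1\frac{P_y(t)}{m(iy)}\,dy. \tag{13}$$
Then $g$ is admissible, and $|g(t)|\le f(t)\,|m(t)|/\min_{0\le y\le 1}|m(iy)|$.

*Proof.* The bound is immediate. Apply (12) to $mF$, divide by $m(iy)$, and integrate over $y$. Fubini's theorem applies because $f\in L^1$. The coefficient of $F(t)$ is (13). The coefficient of $F(t+i)$ is
$$m(t+i)\int_0^1\frac{P_y(t)}{m(i-iy)}\,dy=\overline{m(t)}\int_0^1\frac{P_y(t)}{\overline{m(iy)}}\,dy=g(t).\qquad∎$$

The choice $m=1$ gives $g=f$ and recovers the theorem of [EO]. The choice $m(z)=\exp(-\eta\cosh\alpha(z-\frac i2))$, with $\eta>0$ and $0<\alpha<\pi$, gives an explicit filter with
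$$|g(t)|\le f(t)\exp\big(\eta-\eta\cos(\alpha/2)\cosh\alpha t\big).$$
To reach every $W$ satisfying (3), we use an outer function.

**Construction of $g$.** Replacing $W(T)$ by $W(T)+e^{2T}$, we may assume $W(T)\ge e^{2T}$. Let $w$ be the even function that is linear between consecutive integers and has $w(n)=W(n+1)$ for $n\ge0$. Then
$$W(|t|)\le w(t)\le W(|t|+2),$$
so $\int w(t)e^{-\pi|t|}dt<\infty$. For $R>0$ put $w_R=\max(w-R,0)$ and
$$q_R(z)=\int_{\mathbb R}\frac{w_R(x)\,dx}{\cosh\pi(z-x-\frac i2)},\qquad 0<\operatorname{Im}z<1 .$$
This function is holomorphic and satisfies $q_R(\bar z+i)=\overline{q_R(z)}$.

The only singularities of the kernel in $S$ are simple poles at $z=x$ and $z=x+i$. Since $w_R$ is locally Lipschitz, the Plemelj–Privalov theorem shows that $q_R$ extends continuously to $S$.

At $z=t+iy$, the real part of the kernel equals $P_y(t-x)+P_{1-y}(t-x)$. Hence $\operatorname{Re}q_R\ge0$ on $S$, and $\operatorname{Re}q_R(t)=w_R(t)$ on $\mathbb R$. So $m_R=e^{-q_R}$ satisfies the hypotheses of Lemma 6, and
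$$|m_R(t)|\le\min\big(1,\,e^{R}e^{-W(|t|)}\big).$$
Let $g_R$ be the resulting admissible filter.

On any fixed bounded interval, $w_R$ vanishes for large $R$. For $z$ in a compact subset of $S$ and $|x|$ large, the kernel is $O(e^{-\pi|x|})$. Therefore $m_R\to1$ uniformly on compact subsets of $S$ as $R\to\infty$. It follows that $g_R(t)\to f(t)$ for $t\neq0$, and that $|g_R|\le2f$ for large $R$. By dominated convergence, $g=g_R$ satisfies (4) when $R$ is large.

**Proof of (b).** By Lemma 5, $\theta_g(V)$ is an implementer. The norm bound follows from (9) and $\|g\|_1\le\frac12+\varepsilon$.

Let $g'=g\,1_{[-T,T]}$. By (7), $\sigma_t^{sV}(V)\in\mathfrak M_T$ for $|t|\le T$, so $\theta_{g'}(V)^{\pm1}\in\mathfrak M_T$. Since $\|g-g'\|_1\le Ce^{-W(T)}$, the bound on $d_T$ follows from (9).

**Proof of (a).** Since $W(T)\ge e^{2T}$, the quantity
$$M(r)=r\int|g(t)|\,e^{2r|t|}\,dt$$
is finite for every $r>0$. Insert (7) into (1), and expand each $n$-fold commutator into $2^n$ products. For every $V\in\mathfrak M$ this gives
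$$\Phi_g(V;s)=\sum_{n\ge1}s^{n-1}\int\phi_n(t_1,\dots,t_n)\,\sigma_{t_1}(V)\cdots\sigma_{t_n}(V)\,d^nt,$$
where the kernels $\phi_n$ depend only on $g$ and satisfy $\sum_n\|\phi_n\|_1r^n\le M(r)$. In particular $\Phi_g(V;s)$ is norm-continuous in $s$, so (1) has an invertible solution.

Insert this expansion into the Dyson series of (1). Products of the integrals correspond to tensor products of their kernels. We obtain the stated expansion of $\theta_g$, with
$$1+\sum_n\|k_n\|_1r^n\le e^{M(r)}\qquad\text{for all }r>0 .$$
Thus $\|k_n\|_1^{1/n}\to0$, and $\theta_g$ is entire.

Finally, let $V=V_1+zV_2$ with $V_1,V_2$ self-adjoint. Both sides of (5) are entire in $z$, and they agree for real $z$. Taking $z=i$ proves (5). ∎

**Remark.** The original map $\theta_f$ has no entire extension in general. Take Pauli matrices $\mathsf X,\mathsf Z$, the density matrix proportional to $e^{\mathsf Z}$, and $V=\mathsf X$. The matrix $\theta_f(sV)=\theta_f(V;s)$ has determinant $1$. If it were entire in $s$, then $\Phi_f(V;s)$ would be entire too. But, with $r^2=1+s^2$,
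$$\operatorname{Tr}\big(\mathsf X\,\Phi_f(V;s)\big)=\frac{s^2}{r^2}+\frac{\tanh r}{r^3},$$
which has poles where $r^2=-\pi^2/4$.

## 4. Proof of Theorem 2

We show that an implementer that is too well localized forces scattering to be trivial.

We need the classical logarithmic integral theorem: a nonzero $G\in\mathcal A(S)$ satisfies
$$\int_{\mathbb R} e^{-\pi|t|}\log|G(t)|\,dt>-\infty. \tag{14}$$
To see this, normalize so that $|G|\le1$, and choose $y\in(0,1)$ with $G(iy)\ne0$. Subharmonicity gives $\log|G(iy)|\le\int P_y(t)\log|G(t)|\,dt$. Since $P_y(t)\ge c_ye^{-\pi|t|}$ with $c_y>0$, (14) follows.

**The system.** Take the CAR algebra over $L^2(\mathbb R)$, with dynamics
$$\sigma_t(a^*(v))=a^*(e^{itp}v),\qquad (e^{itp}v)(x)=v(x-t).$$
Let $(\mathfrak M,\Omega)$ come from the GNS representation of its quasi-free $(\sigma,-1)$-KMS state. Then $\Omega$ is cyclic and separating, and $\sigma$ extends to the modular group. The representation is faithful because the CAR algebra is simple. Put
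$$u=1_{[0,1]},\qquad B=a^*(u),\qquad V=a^*(u)a(u).$$

The operators $\sigma_r(V)$ and $\sigma_t(B)$ commute when $|t-r|\ge1$. Hence every $\theta\in\mathfrak M$ satisfies
$$\|[\theta^*,\sigma_t(B)]\|\le2\,d_{|t|-1}(\theta)\qquad(|t|\ge1). \tag{15}$$

**Scattering is nontrivial.** We have $\sigma^V_t(a^*(v))=a^*(e^{itp'}v)$, where $p'=p+|u\rangle\langle u|$. The vector $v_t=e^{-itp'}e^{itp}u$ satisfies
$$\dot v_t=-i\,c(t)\,e^{-itp'}u,\qquad c(t)=\langle u,e^{itp}u\rangle=\max(1-|t|,0).$$
So $v_t$ is constant on each of the half-lines $\pm t\ge1$. With $B_\pm=a^*(v_{\pm1})$ we get
$$\sigma_t^V(B_\pm)=\sigma_t(B)\qquad(\pm t\ge1). \tag{16}$$
Duhamel's formula gives $|\langle u,e^{-itp'}u\rangle-c(t)|\le|t|$. Therefore
$$|\langle u,v_1-v_{-1}\rangle|\ge\int c(t)^2\,dt-\int|t|\,c(t)\,dt=\tfrac23-\tfrac13>0,$$
and so $B_+\ne B_-$.

**Conclusion.** Suppose that an implementer $\theta$ has $\int_0^\infty e^{-\pi T}\log d_T(\theta)\,dT=-\infty$. For $A\in\mathfrak M$ put
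$$G_\pm(t)=\omega_V\big(\sigma_t^V(B_\pm)A\big)-\omega\big(\sigma_t(B)\,\theta^*A\theta\big).$$
By (F1), applied to $\omega_V$ and to $\omega$, both $G_+$ and $G_-$ extend to elements of $\mathcal A(S)$. For $\pm t\ge1$, equation (16) and the implementer property give
$$G_\pm(t)=\omega\big([\theta^*,\sigma_t(B)]\,A\theta\big).$$
By (15), $|G_\pm(t)|\le2\|A\|\|\theta\|\,d_{|t|-1}(\theta)$ on these half-lines. So (14) fails for both functions, and both vanish identically.

Subtracting their values at $t=0$ gives $\omega_V((B_+-B_-)A)=0$ for all $A$. Take $A=(B_+-B_-)^*$. Since $\omega_V$ is faithful, $B_+=B_-$, a contradiction. ∎

## 5. Proof of Theorem 3(a), and an application

Take $g$ from Theorem 1 with $W(T)=e^{2T}$, and put $\theta=\theta_g(V)$ with $\sigma_t=\tau_{-\beta t}$. All integrals in (1) converge in the norm of $\mathfrak A$. So $\theta$ belongs to $\mathfrak A$ and does not depend on the state. Theorem 1, applied in each GNS representation, shows that $\theta$ is an implementer. The norm bound follows from (9).

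Let $B$ be a local unitary supported outside $X(\ell)$. Put
$$D(Y,t)=\sup\big\{\|[\tau_{r}(A),B]\|:A\in\mathfrak A_Y,\ \|A\|\le1,\ |r|\le t\big\}.$$
The basic Lieb–Robinson inequality [HK, NS] is
$$D(Y,t)\le D(Y,0)+2\sum_{Z\cap Y\ne\emptyset}\|\Psi(Z)\|\int_0^tD(Z,r)\,dr .$$
Iterate it $\ell$ times, starting from $Y=X$. A set reached in fewer than $\ell$ steps lies in $X(\ell)$, so its time-zero term vanishes. In the remaining term use $D\le2$ and $\sum_{Z\cap Y\ne\emptyset}|Z|\,\|\Psi(Z)\|\le J|Y|$. This gives
$$\|[\sigma_t(V),B]\|\le b(t):=2|X|\,\|V\|\,\frac{(2\beta J|t|)^\ell}{\ell!}.$$

For $0\le s\le1$, let $U_t$ be the cocycle of $sV$ from (F2). Differentiating $U_tBU_t^*$ gives
$$\|[U_t,B]\|\le\int_0^{|t|}b(r)\,dr\le\tfrac12|t|\,b(t).$$
Consequently
$$\|[\sigma_t^{sV}(V),B]\|\le(1+|t|\,\|V\|)\,b(t). \tag{17}$$

Put $\lambda=\log(\ell+2)>1$. We claim that
$$x^\ell\exp(-e^x)\le\lambda^\ell\qquad(x\ge0). \tag{18}$$
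This is clear for $x\le\lambda$. For $x=\lambda+y$ with $y>0$, it follows from $x^\ell\le\lambda^\ell e^{\ell y}$ and $e^x=(\ell+2)e^y\ge\ell y$.

Combining (4), (17) and (18), with $x=2|t|$, we obtain
$$\|[\Phi_g(V;s),B]\|\le2C|X|\,\|V\|\,\frac{(\beta J\lambda)^\ell}{\ell!}\int f(t)\,(1+|t|\,\|V\|)\,dt .$$
Now $B\theta B^*$ is the ordered exponential of $B\Phi_gB^*$. By (9), $\|B\theta^{\pm1}B^*-\theta^{\pm1}\|$ is at most the right side of (6).

Average $B$ over the unitary group of $\mathfrak A_{\Lambda\setminus X(\ell)}$, and let the finite set $\Lambda$ exhaust the graph. The averages of $B\theta^{\pm1}B^*$ converge to the normalized partial trace of $\theta^{\pm1}$, which lies in $\mathfrak A_{X(\ell)}$. This proves (6). ∎

Decay of correlations implies that local perturbations act locally [BK, CMTW, Be]. With (2), that argument turns a correlation length $\xi$ into a response length $\xi+O(1+\beta J)$. With (6), the same argument loses nothing in the exponential rate.

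**Corollary 7.** Suppose the graph has polynomial volume growth. Let $\omega$ be a KMS state such that, for some $K,p\ge0$ and $\xi>0$,
$$|\omega(AB)-\omega(A)\omega(B)|\le K(|Y||Z|)^p\,\|A\|\|B\|\,e^{-\operatorname{dist}(Y,Z)/\xi}$$
for all finite $Y,Z$ and all $A\in\mathfrak A_Y$, $B\in\mathfrak A_Z$. Then for each $V=V^*\in\mathfrak A_X$ there is a constant $C$ such that
$$|\bar\omega_V(B)-\omega(B)|\le C|Z|^p\|B\|\exp\Big(-\frac r\xi+\frac{Cr}{\log r}\Big)$$
whenever $B\in\mathfrak A_Z$ and $r=\operatorname{dist}(X,Z)\ge2$.

*Proof.* We may assume that $r$ is large. Put $\ell=\lceil2r/(\xi\log r)\rceil$, so that $\ell<r$. By (6) there is $\theta_\ell\in\mathfrak A_{X(\ell)}$ with $\|\theta-\theta_\ell\|\le e^{-r/\xi}$. Since $\theta_\ell$ commutes with $B$,
$$\omega_V(B)-\omega_V(1)\omega(B)=\omega(\theta_\ell^*\theta_\ell B)-\omega(\theta_\ell^*\theta_\ell)\omega(B)+O(\|B\|e^{-r/\xi}).$$
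The covariance on the right is $O\big(|X(\ell)|^p|Z|^p\|B\|e^{-(r-\ell)/\xi}\big)$. Divide by $\omega_V(1)$. ∎

## 6. Proof of Theorem 3(b)

**The system.** Put a qubit at each site of $\mathbb Z^d$, and number the sites of a coordinate half-axis by $0,1,2,\dots$. Let $s_n$ be the lowering operator at site $n$, and let $N_n=s_n^*s_n$. The Jordan–Wigner operators $a_n=\prod_{k<n}(1-2N_k)\,s_n$ satisfy the CAR. Take
$$H=\sum_{n\ge0}(s_n^*s_{n+1}+s_{n+1}^*s_n)=\sum_{n\ge0}(a_n^*a_{n+1}+a_{n+1}^*a_n),\qquad Q=N_0,\qquad X=\{0\}.$$
Then $H$ and $H'=H+Q$ are the second quantizations of $h$ and $h'=h+|e_0\rangle\langle e_0|$. Here $h$ is the adjacency operator on $\ell^2(\mathbb N_0)$, with standard basis $(e_n)$. The vector $e_0$ is cyclic for $h$, and the spectrum of $h$ is $[-2,2]$.

Let $\omega$ be a $(\tau,\beta)$-KMS state, and let $\theta\in\mathfrak A$ implement $V=-\beta Q$. Suppose, for a contradiction, that there are $\theta_\ell\in\mathfrak A_{X(\ell)}$ with
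$$\|\theta-\theta_\ell\|=O(\kappa^\ell/\ell!),\qquad 0<\kappa<\beta/2. \tag{19}$$

**Step 1: $\theta$ is entire for $\tau$.** The operators $a_n$ and $a_n^*$ are entire, and their images under $\tau_z$ have norm at most $e^{2|z|}$. Observables off the half-axis are fixed by $\tau$.

Any $A\in\mathfrak A_{X(\ell)}$ is a sum of $4^\ell$ terms. Each term is a matrix unit on the sites $0,\dots,\ell-1$, tensored with an off-axis operator of norm at most $\|A\|$. Each matrix unit is, up to sign, a product of at most $2\ell$ operators $a_n,a_n^*$. Hence
$$\|\tau_z(A)\|\le(4e^{4|z|})^\ell\,\|A\|.$$
By (19), the series $\sum_\ell\tau_z(\theta_{\ell+1}-\theta_\ell)$ converges locally uniformly on $\mathbb C$. So $\theta$ and $\theta^*$ are entire.

**Step 2: an operator identity.** Let $\Gamma_t$ solve $\dot\Gamma_t=i\Gamma_t\tau_t(Q)$, $\Gamma_0=1$. Since $Q$ is entire, $\Gamma$ extends to an entire function with invertible values, and $\omega_V(A)=\omega(A\Gamma_{i\beta})$ [BR, §5.4.1]. On the other hand, the KMS condition gives
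$$\omega(\theta^*A\theta)=\omega\big(A\,\theta\,\tau_{i\beta}(\theta^*)\big).$$
KMS states on the simple algebra $\mathfrak A$ are faithful. Therefore
$$\Gamma_{i\beta}=\theta\,\tau_{i\beta}(\theta^*). \tag{20}$$

In particular $\theta K=1$ for some $K\in\mathfrak A$. Since $\theta_\ell K\to1$, the matrix $\theta_\ell$ is invertible for large $\ell$, and $\theta_\ell^{-1}=K(\theta_\ell K)^{-1}\to K$. Thus $K=\theta^{-1}$. From $K-\theta_\ell^{-1}=K(\theta_\ell-\theta)\theta_\ell^{-1}$ we get
$$\delta_\ell(K)=O(\kappa^\ell/\ell!).$$

**Step 3: reduction to one particle.** Represent $\mathfrak A$ on the Hilbert space generated by the all-down vector $\psi_0$. Let $\mathcal D$ be the algebraic sum of the sectors with a fixed finite number of up spins. The operators $H$ and $H'$ preserve each sector and are bounded on it.

In this representation $\tau_t=\operatorname{Ad}e^{itH}$ and $\Gamma_t=e^{itH'}e^{-itH}$. These identities continue analytically in matrix elements between vectors of $\mathcal D$. So (20) yields
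$$\langle\phi,Ke^{-\beta H'}\psi\rangle=\langle e^{-\beta H}\phi,\theta^*\psi\rangle\qquad(\phi,\psi\in\mathcal D). \tag{21}$$

Let $\gamma$ be the automorphism $\bigotimes_{k\ge0}\operatorname{Ad}(1-2N_k)$ of $\mathfrak A$. For $A\in\mathfrak A_{X(n)}$ we have $a_nA=\gamma(A)a_n$. Hence, for all $A\in\mathfrak A$ and $n\ge1$,
$$\|a_nA-\gamma(A)a_n\|\le2\,\delta_n(A). \tag{22}$$
Since $\gamma(K)$ is invertible, we can choose $\chi\in\mathcal D$ with $\langle\chi,\gamma(K)\psi_0\rangle=1$. In (21) take $\psi=a_0^*\psi_0$ and $\phi=a_n^*\chi$.

We have $a_ne^{-\beta H'}\psi=(e^{-\beta h'}e_0)_n\,\psi_0$. By (22), the left side of (21) equals
$$(e^{-\beta h'}e_0)_n+r_n,\qquad r_n=O(\kappa^n/n!).$$
We also have $e^{-\beta H}a_n^*\chi=a^*(e^{-\beta h}e_n)\,e^{-\beta H}\chi$. So the right side of (21) equals $(e^{-\beta h}b)_n$, where
$$b_k=\langle e^{-\beta H}\chi,\,a_k\theta^*\psi\rangle .$$
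Since $a_k\psi=0$ for $k\ge1$, (22) gives $b_k=O(\kappa^k/k!)$. We have shown that, in $\ell^2(\mathbb N_0)$,
$$e^{-\beta h'}e_0+r=e^{-\beta h}b. \tag{23}$$

**Step 4: exponential type.** We have $e_n=p_n(h)e_0$, where $p_n$ is the Chebyshev polynomial of the second kind rescaled to $[-2,2]$. It is monic of degree $n$ with zeros in $[-2,2]$, so $|p_n(z)|\le(|z|+2)^n$. Therefore $\sum r_np_n(z)$ and $\sum b_np_n(z)$ are entire and are $O(e^{\kappa|z|})$.

By Duhamel's formula,
$$e^{-\beta h'}e_0=e^{-\beta h}e_0-\int_0^\beta\rho(s)\,e^{-sh}e_0\,ds,\qquad \rho(s)=\langle e_0,e^{-(\beta-s)h'}e_0\rangle>0 .$$
Each term in (23) is thus an entire function of $h$ applied to $e_0$. The corresponding identity of functions holds on $[-2,2]$, and hence on $\mathbb C$. After replacing $z$ by $-z$, it reads
$$\int_0^\beta\rho(s)\,e^{sz}\,ds=R_1(z)+e^{\beta z}R_2(z),$$
where $R_1,R_2$ are entire and $O(e^{\kappa|z|})$.

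Take Laplace transforms over $z\in[0,\infty)$. For $\operatorname{Re}\lambda$ large,
$$\int_0^\beta\frac{\rho(s)}{\lambda-s}\,ds=\widetilde R_1(\lambda)+\widetilde R_2(\lambda-\beta),\qquad \widetilde R_j(\lambda)=\sum_{n\ge0}\frac{R_j^{(n)}(0)}{\lambda^{n+1}}. \tag{24}$$
By Cauchy's estimates, $\widetilde R_j$ is holomorphic for $|\lambda|>\kappa$. So (24) persists on the connected complement of
$$[0,\beta]\cup\{|\lambda|\le\kappa\}\cup\{|\lambda-\beta|\le\kappa\}.$$
Since $\kappa<\beta/2$, the right side of (24) is holomorphic near $\lambda=\beta/2$. But the limits of the left side at $\beta/2$ from below and from above differ by $2\pi i\rho(\beta/2)\neq0$. This contradiction rules out (19). ∎

## 7. Proof of Theorem 4

The key is a continuity estimate that involves no operator norm of the perturbation.

**Lemma 8.** For self-adjoint $V,V'\le0$ in $\mathfrak M$, we have $\|\theta_f(V)\|\le1$ and
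$$\|(\theta_f(V)-\theta_f(V'))\Omega\|^2\le\big(|\omega(V)|^{1/2}+|\omega(V')|^{1/2}\big)\Big(\int_0^1\|\Omega_{sV}-\Omega_{sV'}\|^2\,ds\Big)^{1/2}.$$

*Proof.* Write $\Phi_s=\Phi_f(V;s)$, $\Omega_s=\Omega_{sV}$ and $\xi_s=\theta_f(V;s)\Omega$. Use primes for the same objects built from $V'$. Since $f\ge0$, we have $\Phi_s\le0$. Hence $\theta_f(V;s)$ is a contraction for $s\ge0$.

Taking $F(z)=e^{ixz}$ in (10) gives
$$\hat f(x):=\int f(t)e^{itx}\,dt=\frac{\tanh(x/2)}{x}\in\big(0,\tfrac12\big].$$
Let $\Delta_s$ be the modular operator of $\Omega_s$, so that $\Phi_s\Omega_s=\hat f(\log\Delta_s)V\Omega_s$. By (11) and the inequality $2\hat f\ge4\hat f^2$,
$$\frac d{ds}\,\omega_{sV}(V)=2\langle V\Omega_s,\hat f(\log\Delta_s)V\Omega_s\rangle\ge4\|\Phi_s\Omega_s\|^2 .$$
Integrating, and using $\omega_V(V)\le0$, we get
$$\int_0^1\|\Phi_s\Omega_s\|^2\,ds\le\tfrac14|\omega(V)|. \tag{25}$$

Next,
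$$\frac12\frac d{ds}\|\xi_s-\xi_s'\|^2=\operatorname{Re}\langle\xi_s-\xi'_s,\Phi_s\xi_s\rangle+\operatorname{Re}\langle\xi_s'-\xi_s,\Phi'_s\xi'_s\rangle. \tag{26}$$
Fix $s$. The vectors $\xi_s$ and $\Omega_s$ are both cyclic, and by Lemma 5 they define the same functional on $\mathfrak M$. So $\xi_s=v\Omega_s$ for a unitary $v$ in the commutant of $\mathfrak M$. Likewise $\xi'_s=v'\Omega'_s$. Write
$$\xi_s-\xi_s'=(v-v')\Omega_s+v'(\Omega_s-\Omega'_s).$$
With $\zeta=(-\Phi_s)^{1/2}\Omega_s$, we have
$$\operatorname{Re}\langle(v-v')\Omega_s,\Phi_sv\Omega_s\rangle=-\|\zeta\|^2+\operatorname{Re}\langle v'\zeta,v\zeta\rangle\le0 .$$
So the first term on the right of (26) is at most $\|\Omega_s-\Omega_s'\|\,\|\Phi_s\Omega_s\|$. By symmetry, the second is at most $\|\Omega_s-\Omega_s'\|\,\|\Phi'_s\Omega'_s\|$. Integrate (26), and apply the Cauchy–Schwarz inequality and (25). ∎

*Proof of Theorem 4.* Adding a constant $c$ to a bounded perturbation multiplies both the perturbed vector and $\theta_f$ by $e^{c/2}$. After subtracting $c$ and discarding finitely many terms, we may therefore assume that $(V_n)$ is decreasing, that $V_n\le0$, and that $\omega(V_n)\ge-E$ for some finite $E$.

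Fix $s\in[0,1]$. For $m\ge n$, (F4) gives
$$\tfrac12\|\bar\omega_{sV_m}-\bar\omega_{sV_n}\|^2\le\mathcal F(sV_n)-\mathcal F(sV_m).$$
Applying (F4) with one perturbation equal to zero gives $-E\le\mathcal F(sV_n)\le0$. So $\mathcal F(sV_n)$ decreases to a finite limit, and $(\omega_{sV_n})$ is Cauchy in norm. By (F3), $(\Omega_{sV_n})$ is Cauchy. These vectors have norm at most $1$.

Lemma 8 and dominated convergence now show that $(\theta_f(V_n)\Omega)$ is Cauchy. The operators $\theta_f(V_n)$ are contractions in $\mathfrak M$, and $\Omega$ is cyclic for the commutant. Hence they converge strongly to a contraction $\theta\in\mathfrak M$. The formula follows by passing to the limit in
$$\langle\Omega_{V_n},A\Omega_{V_n}\rangle=\langle\theta_f(V_n)\Omega,\,A\,\theta_f(V_n)\Omega\rangle .$$

Finally, suppose that $L+V$ is essentially self-adjoint on $D(L)\cap D(V)$, with closure $L_\infty$. Then $L_n=L+V_n$ converges to $L_\infty$ on this core, and hence in the strong resolvent sense. For $\chi\in C_c(\mathbb R)$ put $\tilde\chi(x)=\chi(x)e^{x/2}$. The identity $\chi(L_n)\Omega_{V_n}=\tilde\chi(L_n)\Omega$ passes to the limit and gives
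$$\chi(L_\infty)\Omega_V=\tilde\chi(L_\infty)\Omega .$$
Letting $0\le\chi\uparrow1$ shows that $\Omega\in D(e^{L_\infty/2})$ and $\Omega_V=e^{L_\infty/2}\Omega$. ∎
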